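\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},lmargin=80pt,tmargin=90pt]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\unit}{\mathbf{1}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Tilt}{\mathrm{Tilt}}
\newcommand{\Ind}{\mathrm{Ind}\,}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Fr}{\mathsf{Fr}}
\newcommand{\bF}{\bar{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
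\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
\title[Extension of monoidal functors]{Extension of monoidal functors and a short proof of a conjecture of Benson--Etingof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coulembier, Entova-Aizenbud and Heidersdorf proved that a limit of the categories $\Ver_{p^n}$ along the Frobenius functor is equivalent to $\Rep(SL_2)$, as conjectured by Benson and Etingof for $p=2$. We give a short proof for all $p$, based on one extension property of monoidal functors out of tilting modules. It needs no information on fusion rules or extension groups in $\Ver_{p^n}$, and it gives the exact range in which the limit stabilises. The same extension property shows that $\Rep(G)$ is the abelian envelope of $\Tilt(G)$ when $G$ is semisimple and simply connected.
\end{abstract}

\maketitle

\section{Introduction}

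\subsection{Tilting modules and abelian envelopes}
Let $G$ be a semisimple simply connected group over an algebraically closed field $k$ of characteristic $p>0$. Given a symmetric monoidal functor $F$ from the category $\Tilt(G)$ of tilting modules to a tensor category, one can ask to which other representations it extends.

For faithful $F$ the answer was found in \cite{CEH}: there is a unique exact extension to all of $\Rep(G)$. In other words, $\Rep(G)$ is the \emph{abelian envelope} of $\Tilt(G)$. The proof there rests on a recognition theorem from \cite{EHS}. The result was extended to reductive groups in \cite{CEOP}, and criteria for general highest weight categories are given in \cite{FG, FGH}.

In Proposition~\ref{prop:ext} we show by a direct argument that any $F$, faithful or not, extends uniquely to the modules $M$ such that $S\otimes M$ is tilting for some tilting module $S$ with $F(S)\neq0$. The faithful case gives back the result above (Theorem~\ref{thm:env}). Our main application uses the non-faithful case.

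\subsection{The limit of the higher Verlinde categories}
The finite tensor categories $\Ver_{p^n}$ of \cite{BE, BEO, Co} come with non-faithful functors $F_n:\Tilt(SL_2)\to\Ver_{p^n}$. Let $V$ be the standard representation of $SL_2$. The first $r$ tensor powers of $L_1^{[n]}=F_n(V)$ generate an abelian subcategory $\Ver_{p^n}^r$. Benson and Etingof \cite[Remark~3.14]{BE} proposed, for $p=2$, to connect these subcategories by the Frobenius functor $\Fr$ and to form
\[
\cC=\varinjlim_r\,\varprojlim_n\,\Ver_{p^n}^r .
\]
The objects $L_1^{[n]}$ define an object $\bar L_1$ of $\cC$. They conjectured that $\cC$ is $\Rep(SL_2)$, and this was established for every $p$ in \cite{CEH}. We give a new proof of that result, in the following form.

\begin{theorem}[Theorems~\ref{thm:stab} and~\ref{thm:BE}]\label{thm:main}
\mbox{}
\begin{enumerate}
\item For $n\ge2$ and $0<r<p^{n-1}-p^{n-2}$, the Frobenius functor gives an equivalence $\Ver_{p^n}^r\to\Ver_{p^{n-1}}^r$.
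\item There is a fully faithful symmetric monoidal functor $I':\Tilt(SL_2)\to\cC$ with $I'(V)\cong\bar L_1$, and $I'$ extends to an equivalence of symmetric tensor categories
\[\Rep(SL_2)\xrightarrow{\ \sim\ }\cC.\]
\end{enumerate}
\end{theorem}

The range in (1) is optimal; the one obtained in \cite{CEH} is $2r<p^{n-1}-p^{n-2}$.

Most of the work in \cite{CEH} goes into (1). There $\Ver_{p^n}^r$ is compared with $\Ver_{p^{n-1}}^r$ by means of the classification of simple objects, their fusion rules, the groups $\Ext^1(L,\unit)$ and the socle series of certain objects. The functor from $\Rep(SL_2)$ is constructed only after passing to the limit, and needs a second comparison of simple objects.

We reverse the order. We first extend $F_n$ to a functor $\bF_n$ at each finite level. It identifies $\Ver_{p^n}^r$ with a subcategory of $\Rep(SL_2)$ which does not depend on $n$, essentially because every subobject in $\Ver_{p^n}$ is the image of a projective object. Uniqueness of extensions forces $\Fr\circ\bF_n\cong\bF_{n-1}$, and both parts of the theorem follow at once. We never have to check that $\Fr$ is exact, full or faithful. All we use about $\Ver_{p^n}$ is listed as (V1)--(V3) in Section~\ref{sec:BE}: two features of its construction, and the isomorphism $\Fr(L_1^{[n]})\cong L_1^{[n-1]}$ which is needed to define $\bar L_1$.

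The closest work besides \cite{CEH} is that of Newton \cite{Ne}, to whom the functor $\bF_n$ and its exactness are due \cite[Theorem~1]{Ne}; its uniqueness is recorded in \cite[Lemma~2.3]{CFNO}. Newton obtains it by constructing the abelian envelope of a larger category and identifying this with $\Ver_{p^n}$. He also describes $\Ver_{p^n}$ as a Serre quotient of a subcategory of $\Rep(SL_2)$ \cite[Theorems~2 and~5.12]{Ne}, and our Proposition~\ref{prop:comp} can be deduced from that description. We use none of these results. Our contribution consists of short direct proofs of Propositions~\ref{prop:ext} and~\ref{prop:comp}, and the deduction of Theorem~\ref{thm:main} from them.

\subsection{Structure of the article}
Section~\ref{sec:prel} fixes conventions. In Section~\ref{sec:ext} we prove the extension property and apply it to abelian envelopes. Theorem~\ref{thm:main} is proved in Section~\ref{sec:BE}.

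\section{Preliminaries}\label{sec:prel}
Throughout, $k$ is algebraically closed of characteristic $p>0$.

\subsection{SM functors}\label{ssec:SM}
We abbreviate `$k$-linear symmetric monoidal' to SM. The structure morphisms $c^F_{X,Y}:F(X)\otimes F(Y)\to F(X\otimes Y)$ and $\unit\to F(\unit)$ of an SM functor are required to be invertible. We suppress associativity and unit constraints. The duality morphisms are written $\ev_X:X^*\otimes X\to\unit$ and $\co_X:\unit\to X\otimes X^*$; they exhibit $X$ as a retract of $X\otimes X^*\otimes X$. A monoidal natural transformation between SM functors of rigid categories is invertible \cite[Proposition~1.13]{DM}.

\subsection{Tensor categories}\label{ssec:TC}
A \emph{tensor category} is an essentially small abelian rigid SM category $\cA$ with $\End(\unit)=k$ whose objects have finite length. A \emph{tensor functor} is an exact SM functor between tensor categories. It is faithful by \cite[Proposition~1.19]{DM}.

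The ind-completion $\Ind\cA$ is a cocomplete abelian SM category in which $\cA$ is closed under subquotients, and its tensor product is exact and preserves colimits in each variable \cite[\S2]{De}. For $0\ne X\in\cA$ the morphism $\ev_X$ is an epimorphism, since $\unit$ is simple. Every $Y\in\Ind\cA$ is therefore a quotient of $X^*\otimes X\otimes Y$. So the exact functor $X\otimes-$ kills no non-zero object, and hence it reflects isomorphisms and exactness.

\subsection{Tilting modules}\label{ssec:tilt}
Let $G$ be semisimple and simply connected, and let $\Rep(G)$ be its category of finite-dimensional representations. As in \cite{Ja}, put $H^i(\lambda)=R^i\mathrm{ind}_B^G\lambda$, with $B$ the negative Borel subgroup. A filtration is \emph{good} if its factors are of the form $H^0(\lambda)$, and $M$ is \emph{tilting} if $M$ and $M^*$ have good filtrations. Tilting modules are closed under direct sums, summands, duals and tensor products, and $\Ext^1$ vanishes between them. The indecomposable ones are classified by their highest weights. For all this see \cite[Chapter~II.E]{Ja}. The Steinberg module $\St_m=H^0((p^m-1)\rho)$ is simple and self-dual, hence tilting.

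\section{Extension of monoidal functors}\label{sec:ext}
Let $\cV$ be a tensor category. Let $\cD\subset\cV$ be a strictly full subcategory which contains $\unit$ and is closed under direct sums, summands, duals and tensor products. We assume that $\Ext^1_{\cV}(T,T')=0$ for all $T,T'\in\cD$.

\subsection{The domain of the extension}
For $S\in\cD$, let $\cV_S$ be the full subcategory of those $M\in\cV$ with $S\otimes M\in\cD$. It contains $\cD$. The idea of splitting exact sequences by tensoring with such an $S$ is taken from \cite{EHS, CEH, BEO, Co}.

\begin{lemma}[cf.\ {\cite[Lemma~3.2]{Ne}}]\label{lem:VS}
The functor $S\otimes-$ splits every short exact sequence with outer terms in $\cV_S$. The category $\cV_S$ is closed under extensions, summands, tensor products and duals.
\end{lemma}
\begin{proof}
The vanishing of $\Ext^1$ gives the splitting, and hence closure under extensions. Closure under summands is clear. Let $M,N\in\cV_S$. As $S$ is a retract of $S\otimes S^*\otimes S$, the objects $S\otimes M\otimes N$ and $S\otimes M^*$ are retracts of $S^*\otimes(S\otimes M)\otimes(S\otimes N)$ and $S\otimes S\otimes(S\otimes M)^*$ respectively, which lie in $\cD$.
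\end{proof}

For an SM functor $F:\cD\to\cA$ to a tensor category, consider the full subcategory
\[\cV_F=\bigcup_{F(S)\ne0}\cV_S.\]
The union is directed, because $\cV_{S\otimes S'}$ contains $\cV_S$ and $\cV_{S'}$, and a tensor product of non-zero objects of $\cA$ is non-zero. So $\cV_F$ is an additive rigid SM subcategory of $\cV$.

\subsection{The extension}
We use the left Kan extension. The proof combines two standard facts, which we verify as we go: this extension is lax monoidal (cf.\ \cite{Da}), and a lax module functor over a rigid category is strong (cf.\ \cite{DSS}).

\begin{prop}\label{prop:ext}
Every SM functor $F:\cD\to\cA$ to a tensor category extends to an SM functor $\bF:\cV_F\to\cA$ with the following properties.
\begin{enumerate}
\item For any SM functor $\Psi:\cV_F\to\cA$, each monoidal natural transformation $F\to\Psi|_{\cD}$ extends uniquely to a monoidal natural transformation $\bF\to\Psi$, and the latter is invertible.
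\item $\bF$ preserves the short exact sequences of $\cV$ whose terms lie in $\cV_F$.
\item If $F$ is full, $T\in\cD$ and $F(T)$ is projective, then $\Hom(T,M)\to\Hom(F(T),\bF(M))$ is surjective for every $M\in\cV_F$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Construction.} For $M\in\cV_F$ put
\[\bF(M)=\int^{T\in\cD}\Hom(T,M)\otimes_kF(T)\ \in\ \Ind\cA.\]
Thus $\bF(M)$ is the universal target of a family of morphisms $[f]:F(T)\to\bF(M)$, indexed by the $f:T\to M$ with $T\in\cD$, which is linear in $f$ and satisfies $[f\circ g]=[f]\circ F(g)$ for $g$ in $\cD$. The rule $\bF(h)\circ[f]=[h\circ f]$ makes $\bF$ a $k$-linear functor. For $M\in\cD$ we can and do take $\bF(M)=F(M)$ and $[f]=F(f)$. Then $[f]=\bF(f)$ in general.

Since $\otimes$ preserves colimits in each variable, there are unique morphisms
\[\mu_{M,N}:\bF(M)\otimes\bF(N)\to\bF(M\otimes N)\qquad\text{with}\qquad\mu_{M,N}\circ([f]\otimes[g])=[f\otimes g]\circ c^F.\]
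They agree with $c^F$ on $\cD$. They are natural, associative, unital and symmetric, since after composing with tensor products of the $[f]$ these conditions reduce to those for $c^F$.

\emph{The morphisms $\mu$ are invertible.} Let $S\in\cD$ and use $F(S^*)$ as the dual of $F(S)$. Define $\nu:\bF(S\otimes N)\to F(S)\otimes\bF(N)$ by
\[\nu=\bigl(\id_{F(S)}\otimes(\bF(\ev_S\otimes\id_N)\circ\mu_{S^*,S\otimes N})\bigr)\circ\bigl(\co_{F(S)}\otimes\id\bigr).\]
By naturality and associativity of $\mu$,
\begin{align*}
\nu\circ\mu_{S,N}&=\bigl((\id\otimes\ev_{F(S)})\circ(\co_{F(S)}\otimes\id)\bigr)\otimes\id_{\bF(N)}=\id,\\
\mu_{S,N}\circ\nu&=\bF\bigl(((\id\otimes\ev_S)\circ(\co_S\otimes\id))\otimes\id_N\bigr)=\id.
\end{align*}
So $\mu$ is invertible whenever its first index lies in $\cD$. Given $M,N\in\cV_F$, choose $S\in\cD$ with $S\otimes M\in\cD$ and $F(S)\ne0$. In the identity
\[\mu_{S,M\otimes N}\circ(\id_{F(S)}\otimes\mu_{M,N})=\mu_{S\otimes M,N}\circ(\mu_{S,M}\otimes\id)\]
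three of the four factors are now known to be invertible. Hence so is $\id_{F(S)}\otimes\mu_{M,N}$, and by \S\ref{ssec:TC} so is $\mu_{M,N}$. Moreover, $\bF(M)$ lies in $\cA$, being a quotient of $F(S^*)\otimes F(S)\otimes\bF(M)\cong F(S^*\otimes S\otimes M)$. We have constructed an SM functor $\bF:\cV_F\to\cA$.

\emph{Property} (1). A natural extension $\bar\alpha$ of $\alpha:F\to\Psi|_{\cD}$ must satisfy $\bar\alpha_M\circ[f]=\Psi(f)\circ\alpha_T$ for all $f:T\to M$. By the universal property this formula does define a natural extension. Composing with $[f]\otimes[g]$ shows that $\bar\alpha$ is monoidal because $\alpha$ is. It is invertible by \S\ref{ssec:SM}.

\emph{Property} (2). Such a sequence $\Sigma$ lies in some $\cV_S$ with $F(S)\neq0$. By Lemma~\ref{lem:VS}, the sequence $F(S)\otimes\bF(\Sigma)\cong\bF(S\otimes\Sigma)$ is split exact. So $\bF(\Sigma)$ is exact by \S\ref{ssec:TC}.

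\emph{Property} (3). Let $M\in\cV_S$ with $F(S)\ne0$, and put $q=\ev_S\otimes\id_M$. The source of $q$ lies in $\cD$, and $\bF(q)$ is an epimorphism since $\ev_{F(S)}$ is one. Any morphism $F(T)\to\bF(M)$ lifts through $\bF(q)$. The lift is of the form $F(g)$, so the given morphism is $\bF(q\circ g)$.
\end{proof}

\subsection{Example: semisimple groups}
Now take $\cV=\Rep(G)$ and $\cD=\Tilt(G)$, with $G$ as in \S\ref{ssec:tilt}. The next lemma and its proof are well known; see \cite{BNPS} for finer results.

\begin{lemma}\label{lem:St}
Let $M\in\Rep(G)$. If $|\langle\chi,\alpha^\vee\rangle|\le p^m$ for all weights $\chi$ of $M$ and all simple roots $\alpha$, then $\St_m\otimes M$ is tilting.
\end{lemma}
\begin{proof}
By the tensor identity, $\St_m\otimes M\cong\mathrm{ind}_B^G((p^m-1)\rho\otimes M)$. The composition factors of the $B$-module being induced are the weights $\lambda=(p^m-1)\rho+\chi$. Each is dominant or has $\langle\lambda,\alpha^\vee\rangle=-1$ for some simple root $\alpha$. In both cases $H^1(\lambda)=0$, by \cite[II.4.5 and II.5.4]{Ja}. So induction turns a composition series into a good filtration. The same applies to $\St_m\otimes M^*\cong(\St_m\otimes M)^*$.
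\end{proof}

\begin{theorem}[\cite{CEH}]\label{thm:env}
For every tensor category $\cA$, restriction is an equivalence from the category of tensor functors $\Rep(G)\to\cA$ to the category of faithful SM functors $\Tilt(G)\to\cA$. That is, $\Rep(G)$ is the abelian envelope of $\Tilt(G)$.
\end{theorem}
\begin{proof}
A faithful $F$ kills no $\St_m$, so $\cV_F=\Rep(G)$ by Lemma~\ref{lem:St}. Restriction is thus essentially surjective by Proposition~\ref{prop:ext}(2). By Proposition~\ref{prop:ext}(1), every tensor functor is isomorphic to some $\bF$, and restriction is bijective on morphisms out of $\bF$.
\end{proof}

\section{On the conjecture of Benson and Etingof}\label{sec:BE}
From now on $\cV=\Rep(SL_2)$ and $\cD=\Tilt(SL_2)$, and weights are integers. Write $L_i$ and $T_i$ for the simple and the indecomposable tilting module of highest weight $i$. Then $V=T_1$ and $\St_m=T_{p^m-1}$, and $T_i$ is a summand of $V^{\otimes i}$. For $n\ge1$ we put
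\[d_n=p^n-p^{n-1}.\]

\subsection{The categories \texorpdfstring{$\Ver_{p^n}$}{Ver}}
The tensor category $\Ver_{p^n}$ is constructed in \cite[\S4]{BEO} from the modules over the endomorphism algebra of $\bigoplus_{i=p^{n-1}-1}^{p^n-2}T_i$; see also \cite{Co}. It contains, as a full subcategory, the quotient of $\Tilt(SL_2)$ by the tensor ideal generated by $\St_n$. We need two features of this construction.
\begin{itemize}
\item[(V1)] The SM functor $F_n:\Tilt(SL_2)\to\Ver_{p^n}$ is full, and $F_n(T_i)=0$ if and only if $i\ge p^n-1$.
\item[(V2)] $\Ver_{p^n}$ has enough projectives, and the indecomposable ones are the $F_n(T_i)$ with $p^{n-1}-1\le i\le p^n-2$.
\end{itemize}

Put $L_1^{[n]}=F_n(V)$. Let $\Ver_{p^n}^r$ be the full subcategory of subquotients of finite direct sums of the objects $(L_1^{[n]})^{\otimes j}$ with $0\le j\le r$. Define $\Rep^r\subset\Rep(SL_2)$ in the same way from $V$. Modules in $\Rep^r$ have weights at most $r$. Every module $M$ lies in some $\Rep^r$, as it is a quotient of $\St_m^*\otimes\St_m\otimes M$, which is tilting for large $m$.

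\subsection{The Frobenius functor}
The Frobenius functor $\Fr:\Ver_{p^n}\to\Ver_{p^n}\boxtimes\Ver_p$ of \cite{EO} is additive and symmetric monoidal, and $\Fr(\lambda f)=\lambda^p\Fr(f)$ for $\lambda\in k$. For $n\ge2$ there is a fully faithful tensor functor $\Ver_{p^{n-1}}\to\Ver_{p^n}$ \cite[Theorem~1.3]{BEO}. We compose it with $-\boxtimes\unit$ and identify $\Ver_{p^{n-1}}$ with its essential image in $\Ver_{p^n}\boxtimes\Ver_p$. The only value of $\Fr$ that we need is the following case of \cite[Corollary~4.45]{BEO}.
\begin{itemize}
\item[(V3)] If $d_{n-1}>1$, then $\Fr(L_1^{[n]})\cong L_1^{[n-1]}$.
\end{itemize}

Following \cite{CEH}, we twist the scalars to make $\Fr$ linear. We let $\lambda\in k$ act on $\Ver_{p^n}$ as $\lambda^{p^{-n}}$ did before, and on $\Ver_{p^n}\boxtimes\Ver_p$ as $\lambda^{p^{1-n}}$ did. Then $\Fr$ and the inclusion $\Ver_{p^{n-1}}\subset\Ver_{p^n}\boxtimes\Ver_p$ are both $k$-linear. As $SL_2$ is defined over $\mathbb{F}_p$, base change along the automorphism $\lambda\mapsto\lambda^{p^{-n}}$ of $k$ is a semilinear symmetric monoidal autoequivalence of $\Tilt(SL_2)$ which fixes each $T_i$ up to isomorphism. We precompose $F_n$ with it. Then $F_n$ is $k$-linear again, and (V1)--(V3) still hold.

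\subsection{Comparison with \texorpdfstring{$\Rep(SL_2)$}{Rep(SL2)}}
Put $\cR_n=\cV_{F_n}$ and let $\bF_n:\cR_n\to\Ver_{p^n}$ be the functor from Proposition~\ref{prop:ext}. By (V1) we have $\cV_{\St_{n-1}}\subset\cR_n\subset\cR_{n+1}$. Let $\cW_n\subset\Rep(SL_2)$ be the Serre subcategory of modules with all weights less than $p^n$.

\begin{lemma}[cf.\ {\cite[Lemma~3.3]{BEO}, \cite[Lemma~4.3.4]{Co}}]\label{lem:W}
We have $\cW_n\subset\cV_{\St_{n-1}}$. In particular, $\bF_n$ is defined and exact on $\cW_n$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:St}, the Frobenius twists $V^{(i)}$ with $i<n$ lie in $\cV_{\St_{n-1}}$. Let $a=\sum_{i<n}a_ip^i$ with $0\le a_i<p$. Steinberg's theorem \cite[II.3.17]{Ja} gives $L_a\cong\bigotimes_i\mathrm{Sym}^{a_i}(V^{(i)})$, which is a summand of $\bigotimes_i(V^{(i)})^{\otimes a_i}$. These $L_a$ are all the simple objects of $\cW_n$, so Lemma~\ref{lem:VS} gives the inclusion. Exactness is Proposition~\ref{prop:ext}(2).
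\end{proof}

\begin{prop}\label{prop:comp}
For $r<d_n$, the functor $\bF_n$ restricts to an equivalence $\Rep^r\to\Ver_{p^n}^r$.
\end{prop}
\begin{proof}
We have $\Rep^r\subset\cW_n$, so $\bF_n$ is exact on $\Rep^r$ and sends it into $\Ver_{p^n}^r$. Let $M,M'\in\Rep^r$.

\emph{Faithfulness.} If $M\ne0$, then $\St_{n-1}\otimes M$ is a non-zero tilting module with weights at most $p^{n-1}-1+r\le p^n-2$. By (V1),
\[F_n(\St_{n-1})\otimes\bF_n(M)\cong F_n(\St_{n-1}\otimes M)\ne0.\]
So $\bF_n(M)\neq0$. Being exact, $\bF_n$ is therefore faithful and reflects isomorphisms on $\Rep^r$.

\emph{Essential surjectivity.} Let $Y$ be a subobject of $\bF_n(M)$. By (V2), it is the image of a morphism $F_n(T)\to\bF_n(M)$, where $T\in\cW_n$ is tilting and $F_n(T)$ is projective. By Proposition~\ref{prop:ext}(3), this morphism is $\bF_n(f)$ for some $f:T\to M$. Exactness on $\cW_n$ gives $Y=\bF_n(\operatorname{im}f)$. Thus
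\begin{equation}\label{eq:sub}
\text{every subobject of $\bF_n(M)$ is $\bF_n(N)$ for a submodule $N\subset M$.}
\end{equation}
Hence the essential image of $\Rep^r$ is closed under subquotients. It contains the direct sums of the $(L_1^{[n]})^{\otimes j}$ with $j\le r$, so it is $\Ver_{p^n}^r$.

\emph{Fullness.} By \eqref{eq:sub}, the graph of a morphism $\varphi:\bF_n(M)\to\bF_n(M')$ is $\bF_n(\Gamma)$ for a submodule $\Gamma\subset M\oplus M'$. Let $\pi:\Gamma\to M$ and $\pi':\Gamma\to M'$ be the projections. Since $\bF_n(\pi)$ is invertible, so is $\pi$, and $\varphi=\bF_n(\pi'\circ\pi^{-1})$.
\end{proof}

\subsection{Stabilisation}
The following is a weak form of the Temperley--Lieb universal property of $\Tilt(SL_2)$, compare \cite[Proposition~3.4]{BE}.

\begin{lemma}\label{lem:TL}
Let $F,F'$ be SM functors from $\Tilt(SL_2)$ to a tensor category. If $F(V)\cong F'(V)$ and $\End(F(V))=k$, then $F$ and $F'$ are monoidally isomorphic.
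\end{lemma}
\begin{proof}
Let $\varepsilon:V\otimes V\to\unit$ be the determinant pairing and $\eta:\unit\to V\otimes V$ its coevaluation. By the first fundamental theorem of invariant theory \cite{DP}, all morphisms between tensor powers of $V$ are obtained from $\id_V$, $\varepsilon$, $\eta$ and the braiding of $V\otimes V$ by composition, tensor products and linear combinations. The braiding is redundant, being a linear combination of $\id$ and $\eta\circ\varepsilon$.

Choose an isomorphism $u:F(V)\to F'(V)$. The pairings $F(\varepsilon)$ and $F'(\varepsilon)\circ(u\otimes u)$ on $F(V)$ are non-degenerate, so they differ by an automorphism of $F(V)$, which is a scalar. Rescaling $u$ by a square root, we may assume that they agree. As an evaluation determines its coevaluation, also $(u\otimes u)\circ F(\eta)=F'(\eta)$. So the $u^{\otimes j}$ form a monoidal natural isomorphism on the tensor powers of $V$. It extends to summands of their direct sums, that is, to $\Tilt(SL_2)$.
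\end{proof}

\begin{theorem}\label{thm:stab}
Let $n\ge2$ with $d_{n-1}>1$. There is a monoidal isomorphism
\[\theta_n:\Fr\circ\bF_n|_{\cR_{n-1}}\xrightarrow{\ \sim\ }\bF_{n-1}.\]
For $r<d_{n-1}$, the functor $\Fr$ restricts to a $k$-linear equivalence $\Ver_{p^n}^r\to\Ver_{p^{n-1}}^r$.
\end{theorem}
\begin{proof}
Regard $F_{n-1}$ as a functor to $\cA=\Ver_{p^n}\boxtimes\Ver_p$. By (V1) we have $\End(F_{n-1}(V))=k$. So (V3) and Lemma~\ref{lem:TL} give a monoidal isomorphism $F_{n-1}\cong\Fr\circ F_n$. Thus $\Fr\circ\bF_n|_{\cR_{n-1}}$ and $\bF_{n-1}$ are SM functors $\cR_{n-1}\to\cA$ whose restrictions to $\Tilt(SL_2)$ are monoidally isomorphic to $F_{n-1}$. By Proposition~\ref{prop:ext}(1) they are monoidally isomorphic.

For $r<d_{n-1}$, both $\bF_n:\Rep^r\to\Ver_{p^n}^r$ and $\bF_{n-1}:\Rep^r\to\Ver_{p^{n-1}}^r$ are equivalences, by Proposition~\ref{prop:comp}. The second statement therefore follows from the first.
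\end{proof}

\begin{remark}
The bound is sharp. By (V2), $\Ver_{p^{n-1}}$ has $d_{n-1}$ simple objects. If $r\ge d_{n-1}$, then $\Ver_{p^n}^r$ has more: by Proposition~\ref{prop:comp} it contains the pairwise non-isomorphic simple objects $\bF_n(L_a)$ with $0\le a\le d_{n-1}$.
\end{remark}

\subsection{The limit category}
For $r\ge1$, Theorem~\ref{thm:stab} lets us form $\cC^r=\varprojlim_n\Ver_{p^n}^r$, where $n$ runs over the integers with $d_n>r$. An object is a sequence of objects $X_n\in\Ver_{p^n}^r$ with isomorphisms $\Fr(X_{n+1})\to X_n$, and a morphism is a compatible sequence of morphisms. As the transition functors are equivalences, so is each projection $\cC^r\to\Ver_{p^n}^r$.

The inclusions $\Ver_{p^n}^r\subset\Ver_{p^n}^{r+1}$ for large $n$ give fully faithful exact functors $\cC^r\to\cC^{r+1}$, and $\cC=\varinjlim_r\cC^r$. The SM structure of $\cC$ is given by the termwise tensor products $\cC^r\times\cC^s\to\cC^{r+s}$, with transition isomorphisms supplied by the monoidal structure of $\Fr$. The object $\bar L_1\in\cC^1$ has terms $L_1^{[n]}$. This determines it up to isomorphism, since the projections are equivalences.

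\begin{theorem}\label{thm:BE}
There is an SM equivalence $\Phi:\Rep(SL_2)\to\cC$ with $\Phi(V)\cong\bar L_1$. In particular, $\cC$ is a tensor category, the restriction $I'$ of $\Phi$ to $\Tilt(SL_2)$ is fully faithful, and $\Phi$ is the tensor functor induced by $I'$ through Theorem~\ref{thm:env}.
\end{theorem}
\begin{proof}
For $M\in\Rep^r$, let $\Phi(M)\in\cC^r$ be the sequence $(\bF_n(M))_n$ with transition isomorphisms $(\theta_{n+1})_M$. Since the $\theta_n$ are natural and do not depend on $r$, this defines a $k$-linear functor $\Phi$ on $\bigcup_r\Rep^r=\Rep(SL_2)$, and $\Phi(V)\cong\bar L_1$.

Since the $\theta_n$ are monoidal, the isomorphisms $\bF_n(M)\otimes\bF_n(N)\to\bF_n(M\otimes N)$ and $\unit\to\bF_n(\unit)$ commute with the transition isomorphisms. They make $\Phi$ an SM functor, as the axioms hold termwise.

The composite of $\Phi:\Rep^r\to\cC^r$ with the equivalence $\cC^r\to\Ver_{p^n}^r$ is $\bF_n$, which is an equivalence by Proposition~\ref{prop:comp}. So $\Phi:\Rep^r\to\cC^r$ is an equivalence for every $r$, and hence so is $\Phi:\Rep(SL_2)\to\cC$.
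\end{proof}

\end{document}
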